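# An Exactly Soluble Model of Crossing Directed Polymers with Columnar Disorder and Infinitely Many Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract:**
Directed polymers that exclude each other at the sites of a two-dimensional lattice, but cross freely between sites, are studied in a quenched columnar potential. All weights are positive, and the transfer matrix is a permanent. For step weights that decay geometrically in one transverse direction, the free energy is derived rigorously, at every density and for every bounded distribution of the potential, in terms of one linear integral equation. There is a pinned phase, a liquid, and an infinite sequence of dense phases with integer transverse flux. Let $V$ be the weight of a step along a column, $e^{-hm}$ that of a step across $m$ columns, and $\mu$ that of an empty site. The chains are pinned exactly when the average of $\log(1+1/|\mu-V|)$ is at most $h$. The free energy is analytic in the liquid and singular on its entire boundary, where square-root and linear critical laws are found with their amplitudes. At fixed $h$ the transitions can be arbitrarily numerous, and can even fill a set of values of $\mu$ of positive measure. Throughout the liquid the thermodynamics differs from that of every periodic planar dimer model.

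&nbsp;

Lines that are stretched along one axis and cannot overlap describe hydrocarbon chains in membranes$^1$, domain walls in adsorbed layers$^2$ and vortices in superconductors. In the last case columnar defects compete with a transverse field, and the lines remain pinned until the field exceeds a threshold$^3$.

Most exact results for such systems come from determinants. Forgacs and Ziegler$^4$ solved a non-intersecting and an intersecting model. They found the same density in both, with dense, liquid and empty phases separated by two square-root transitions. The steps $(\pm1,1)$ and $(0,2)$ of their intersecting model conserve parity, however. That model therefore consists of two independent copies of the planar one, and chains that cross never interact.

Periodic planar models have since been solved in general$^5$. Determinants and Pfaffians also give results for layered or columnar disorder$^{6,7}$ and for certain constrained non-planar dimers$^8$. Beyond these methods, and without disorder, weakly non-planar or weakly interacting dimers have been controlled by renormalization$^9$, and the Bethe ansatz in a field$^{10}$ has been made rigorous for square ice in a range of fields$^{11}$.

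Here we solve a model in which the same chains both cross and repel, in an arbitrary columnar potential and with no small parameter. To our knowledge no exact free energy was known for such a system. The solution is Eq. (19), and the phases are listed after Eq. (26).

The algebraic step is the oscillator construction of Baxter's $Q$-operator$^{12}$, which we rederive in the form needed. The integral equation is Love's$^{13}$. Placing it on a straight segment, differentiating with respect to the endpoints, and following the largest eigenvalue by continuation are devices found in refs. 10 and 11. We control the Bethe roots through an obstacle problem that requires no knowledge of the curves on which they lie. This is what allows arbitrary disorder.

The lattice has $M$ rows of $L$ sites and is periodic in both directions. In each step a chain advances one row and moves $m\ge0$ columns to the right. The weight of the step is $r^m$ for $m\ge1$, where $r=e^{-h}<1$, and $v_x$ for $m=0$ in column $x$. A site holds at most one chain, an empty site has weight $\mu=e^u$, and steps cross at no cost.

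The $v_x$ lie in a fixed compact subset of $(0,\infty)$. We assume only that their empirical distribution converges to that of a random variable $V$, whose average is denoted by $\mathbb E$. This covers independent, periodic and quasiperiodic weights.

Split each site into an entrance and an exit, and join the two halves of every empty site. A configuration then becomes a dimer covering of a graph that contains arbitrarily large complete bipartite graphs.

Put $\tau=r^L$ and $G_{xy}=r^d/(1-\tau)$, where $1\le d\le L$ and $d\equiv y-x \pmod L$. For sets $X,Y$ of $K$ columns let

$$Q(z)_{XY}={\rm per}\,\big[(v_x-z)\delta_{xy}+G_{xy}\big]_{x\in X,\,y\in Y}.\tag{1}$$

The transfer matrix for $K$ chains is the positive matrix $Q(0)$. If $\Lambda_K$ is its largest eigenvalue, the free energy is

$$F=\lim_{L\to\infty}\lim_{M\to\infty}\frac{\log Z}{LM}=\lim_{L\to\infty}\max_K\frac1L\log\big(\mu^{L-K}\Lambda_K\big).\tag{2}$$

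It is convex in $(u,h)$. The density is $n=1-\partial_uF$, and the transverse flux per site is $j=-\partial_hF$.

We first note that $\log\Lambda_K$ is concave in $K$, by the standard exchange argument for matchings. Let $Z_K$ be the weight of $K$ chains with free ends on $M$ rows. Superpose a configuration of $K+1$ chains and one of $K-1$ chains. The result consists of loops and of alternating paths ending in the first or last row. A path with both ends in the first row contributes equally to the two chain numbers. Hence some path runs from the first row to the last and begins with an edge of the first configuration.

Exchanging edges along this path gives two configurations of $K$ chains with the same total weight, and the operation can be undone if the starting site is known. Thus $Z_{K+1}Z_{K-1}\le LZ_K^2$, and concavity follows as $M\to\infty$. It therefore suffices to find $f(n,h)=\lim L^{-1}\log\Lambda_K$, with $K/L\to n$, for all but finitely many $n\in(0,1)$. The limit (2) then exists and equals $\sup_n[f+(1-n)u]$.

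To obtain an equation for $\Lambda_K$, consider polynomials in $\alpha$ or $\beta$, with $D$ measuring the degree, and the matrices

$$\mathcal L(a)=\begin{pmatrix}1&\partial_\alpha\\ \alpha&a+\alpha\partial_\alpha\end{pmatrix},\qquad \tilde{\mathcal L}(a)=\begin{pmatrix}a-\beta\partial_\beta&-\partial_\beta\\ \beta&1\end{pmatrix}.\tag{3}$$

Their indices are occupation numbers $0,1$. If $k_x$ and $l_x$ are the occupation numbers of $X$ and $Y$, then

$$Q(z)_{XY}=(1-\tau)\,{\rm tr}\,\big[r^D\mathcal L_{k_Ll_L}(v_L-z)\cdots r^D\mathcal L_{k_1l_1}(v_1-z)\big].\tag{4}$$

To see this, move the factors $r^D$ to the left and apply Wick's theorem for the weight $(1-\tau)\tau^D$. The contractions of $\partial_\alpha\alpha$ and $\alpha\partial_\alpha$ are $1/(1-\tau)$ and $\tau/(1-\tau)$. An $\alpha$ at $x$ paired with a derivative at $y$ therefore contributes $G_{xy}$, and the sum over pairings is (1). Define $\tilde Q(z)$ by (4) with $\tilde{\mathcal L}$ in place of $\mathcal L$.

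Both matrices in (3) obey

$$[\mathcal L_{kl},\mathcal L_{k'l'}]=E_{k'l}\mathcal L_{kl'}-\mathcal L_{k'l}E_{kl'},\qquad E=d\mathcal L/da.\tag{5}$$

Let $\mathcal W(a,b)_{kk',ll'}=\mathcal L_{k'l'}(b)\mathcal L_{kl}(a)$, and let $\Pi$ exchange the two occupation numbers. Then (5) gives

$$[1+(a-b)\Pi]\,\mathcal W(a,b)=\mathcal W(b,a)\,[1+(a-b)\Pi].$$

The factor $r^D$ between two columns merely conjugates $\Pi$ by a positive diagonal matrix.

Suppose the largest $v_x$ is unique, and carry it once around the ring by these exchanges, as in ref. 14. Followed by a translation, this produces a nonnegative matrix commuting with all $Q(z)$ and $\tilde Q(z)$. The matrix is irreducible at fixed $K$, since it contains the translation both alone and multiplied by each neighbor exchange. Its positive eigenvector is thus an eigenvector of all $Q(z)$ and $\tilde Q(z)$, and is the Perron vector of $Q(0)$. By continuity, the Perron vector of $Q(0)$ is a common eigenvector for all $v_x$.

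Call the two eigenvalues $p(z)$ and $q(z)$. They are real polynomials with leading terms $(-z)^K$ and $(-z)^{L-K}$. They depend continuously on the weights, and $p(0)=\Lambda_K$.

Now use $\alpha$ and $s=\alpha+\beta$ as variables. With $\partial=\partial_\alpha-\partial_\beta$, multiplication gives

$$\mathcal L(a)\tilde{\mathcal L}(b)=\mathcal M(a,b)\begin{pmatrix}1&0\\ s&1\end{pmatrix},\qquad \mathcal M(a,b)=\begin{pmatrix}b-\alpha\partial&\partial\\ \alpha(b-a-\alpha\partial)&a+\alpha\partial\end{pmatrix}.\tag{6}$$

Nothing lowers the degree in $s$. The triangular factor therefore drops out of the trace for $Q\tilde Q$, and the sum over powers of $s$ gives $1/(1-\tau)$. The matrix $\mathcal M(a,a)$ acts on constants as $a$ times the identity. On the quotient by the constants we use $\partial\mathcal M(a,a)=\mathcal M(a+1,a-1)\partial$ and $\partial r^D=r\,r^D\partial$. Adding the two parts of the trace yields

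$$A=(1-\tau)W+\tau\hat A,\tag{7}$$

where $A=p(z)q(z)$, $\hat A=p(z-1)q(z+1)$ and $W=\prod_x(v_x-z)$.

Before taking $L\to\infty$ in (7), we introduce the functions in which the answer is expressed. For $B>0$ let $I=(-B,B)$ and $P(y)=1/[\pi(1+y^2)]$. The operator $P_I\varphi=P*(1_I\varphi)$ has norm less than one, and we write $\varphi^d=(1-P_I)^{-1}\varphi$. Define $R$ on the real line by

$$R(y)=P(y-B)+\int_IP(y-y')R(y')\,dy',\tag{8}$$

and put

$$\langle\varphi\rangle=\varphi^d(B)=\varphi(B)+\int_I\varphi R\,dy,\qquad \xi(B)=\langle1\rangle>1.\tag{9}$$

Integrating (8) against $\varphi$ gives

$$\int_{|y|>B}\varphi R\,dy-\varphi(B)=\langle P*\varphi-\varphi\rangle.\tag{10}$$

With principal logarithms, let

$$\Psi(x)=\int_{|y|>B}\log(x-iy)R(y)\,dy-\log(x-iB),\qquad \Phi(x)=\langle\log(x-iy)\rangle.\tag{11}$$

The first formula is used for all real $x$, the second for $x>0$. Since $P*\log(x-iy)=\log(x+1-iy)$ for $x\ge0$, Eq. (10) gives $\Phi(x+1)-\Phi(x)=\Psi(x)$. This recursion defines $\Phi$ for $x\le0$. Rescaling $y$ by $B$ shows that both functions are real-analytic in $(x,B)$.

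Moving an endpoint $b$ of $I$ outward by $\epsilon$ adds $\epsilon P(y-b)\varphi^d(b)$ to the source $\varphi$, to first order. Translating $I$ is equivalent to translating $\varphi$. Hence $\partial_B\langle\varphi\rangle=\langle\varphi'\rangle+2R(-B)\varphi^d(-B)$. In particular $\xi'=2R(-B)\xi$, and both $\Phi$ and $\Psi$ solve

$$(\partial_B+i\partial_x)Y=(\xi'/\xi)\,Y^*,\tag{12}$$

first for $x>0$ and then everywhere by analyticity. Writing $Y=\xi Y_1+iY_2/\xi$ with real $Y_1,Y_2$ turns (12) into

$$\xi\,dY_1+i\,dY_2/\xi=\partial_xY\,(dx-i\,dB).\tag{13}$$

The function $\Psi(x)-\Psi(-x)^*=2\pi i\int_{y<-B}R\,dy$ is another solution, and it does not depend on $x$. Its $Y_2$ is therefore constant, and letting $B\to0$ gives

$$\int_{y<-B}R\,dy=\frac1{2\xi},\qquad \Psi(x)=\Psi(-x)^*+\frac{i\pi}{\xi}.\tag{14}$$

The operator $P_I$ preserves the cone of odd functions that are nonnegative for $y>0$. With (10) this gives

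$$\begin{gathered}{\rm Re}\,\Psi(x)=\langle\kappa_x\rangle,\qquad {\rm Im}\,\Psi'(x)=\langle\kappa_x'\rangle\le\kappa_x'(B)<0,\\ \kappa_x(y)=\tfrac12\log\frac{(|x|+1)^2+y^2}{x^2+y^2}.\end{gathered}\tag{15}$$

At $x=0$ the bound on ${\rm Im}\,\Psi'$ follows by continuity. By (13), $\eta={\rm Re}\,\Psi(x)/\xi$ decreases strictly with $B$, starting from $\log(1+1/|x|)$.

It also tends to zero. For $x\ne0$ the function $(\kappa_x-\eta)^d$ vanishes at $\pm B$. Its derivative is therefore $(\kappa_x')^d$, so the function is nonnegative on $I$. Integrating its equation over $I$ gives $2B\eta\le\int\kappa_x\,dy=\pi$, and this bound extends to $x=0$.

For small $B$, the average $\langle\cdot\rangle/\xi$ has weight $1-O(B)$ at $y=B$. For real-analytic $\varphi$, the function $Y=\langle\varphi(x-iy)\rangle$ therefore has

$$Y_1=\varphi(x)-\tfrac12B^2\varphi''(x)+O(B^3),\qquad Y_2=-B\varphi'(x)+O(B^2).\tag{16}$$

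By (14), $\Psi(x)-i\pi1_{x<0}/\xi$ is of this form for $x\neq0$, with $\varphi=\log(1+1/|x|)$. By the recursion, so is $\Phi(x)+i\pi N/\xi$, with $\varphi=\phi$. Here $N=0$ and $\phi(x)=\log x$ for $x>0$, while

$$\phi(\theta-N)=\log\frac{\theta(1-\theta)}{N+1-\theta},\qquad 0<\theta<1,\quad N=1,2,\dots\tag{17}$$

When $B\to0$ and $x$ tends to one of $0,-1,-2,\dots$, the recursion and (15) give ${\rm Re}\,\Phi\to-\infty$.

The disorder enters through

$$H(c)=\mathbb E\log\Big(1+\frac1{|c-V|}\Big),\tag{18}$$

which is lower semicontinuous, possibly infinite, and increasing for $c\le0$. Let $c_*$ be the negative root of $H=h$ if $H(0)>h$, and let $c_*=0$ otherwise. We shall prove that the equation of state, parametrized by $c>c_*$, is

$$\boxed{\ \mathbb E\,\Psi(c-V)=\xi h+\frac{i\pi n}{\xi},\qquad \Phi(c)=\xi\log\mu-\frac{i\pi j}{\xi}\ }\tag{19}$$

For the moment we treat (19) as a definition. If $H(c)>h$, the real part of the first equation has a unique root $B>0$, and the other three real equations define $n$, $\mu$ and $j$. If $H(c)\le h$, we take the limiting values $B=0$, $n={\rm Prob}(V>c)$, $\mu=c$ and $j=0$.

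These quantities are continuous in $c$, $h$ and the distribution of $V$. For $B$ this follows from strict monotonicity. For $\mu$ and $j$ it follows from (16). For $n$ it follows by dominated convergence, since ${\rm Im}\,\Psi$ is bounded and a point with $H(c)\le h$ is not an atom of $V$.

For $B>0$ put $\zeta=c-iB$ and $J=\mathbb E\,\Psi'(c-V)$. Then (13) reads

$$\xi\,dh+i\pi\,dn/\xi=J\,d\zeta,\qquad \xi\,du-i\pi\,dj/\xi=\Phi'(c)\,d\zeta.\tag{20}$$

Since ${\rm Im}\,J<0$, the pair $(h,n)$ is a local coordinate system, and $n$ decreases strictly with $c$ at fixed $h$.

We return to (7). Suppose first that the $v_x$ take finitely many values, each with positive limiting frequency. Let $K/L\to n$, where $n$ is none of the finitely many numbers ${\rm Prob}(V>c)$. We allow $r$ and the values of $v_x$ to depend on $L$, provided they converge and $r$ has a limit in $(0,1)$.

The zeros of $A$ stay bounded. Otherwise, rescale them by their largest modulus. Along a subsequence the zeros of $A$ and $\hat A$ then have the same limiting distribution, with logarithmic potential $U$. The potentials converge locally in $L^1$, so (7) gives $U\le\max(\log|z|,\,U-h)$ almost everywhere. Thus $U\le\log|z|$, and by subharmonicity this holds everywhere. At the zero of largest modulus, however, (7) forces the rescaled potential of $\hat A$ to tend to $h>0$. This contradicts the upper semicontinuity of the logarithmic kernel.

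Assume provisionally that a line ${\rm Re}\,z=c_L$ has the zeros of $p$ on its right and those of $q$ on its left, zeros on the line being allowed. Pass to a subsequence on which $c_L\to c$ and the counting measures, divided by $L$, converge to $\nu_p$ and $\nu_q$. With $\omega=c-iy$, put

$$f_p(z)=\int\log(t-z)\,d\nu_p(t),\qquad f_q(z)=\int\log(z-t)\,d\nu_q(t),\qquad g(y)=f_p(\omega)+f_q(\omega).$$

Passing from $A$ to $\hat A$ moves every zero one unit away from the line, which replaces $g$ by $P*g$. Consequently the function $\chi_L(y)=L^{-1}\log|\hat A/W|$ on the line converges, with its derivatives for $y\ne0$, to

$$\chi=P*\psi+\kappa,\qquad \psi={\rm Re}\,g-\mathbb E\log|\omega-V|,\qquad \kappa=\mathbb E\,\kappa_{c-V}.$$

The function $\chi$ is analytic, apart from a possible divergence to $+\infty$ at $y=0$, and vanishes at infinity. It thus equals $h$ at finitely many points. Near any other point of the line, one term on the right of (7) exceeds the other exponentially, so $A$ has no zeros there. At these points we obtain the obstacle problem

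$$\psi=\max(P*\psi+\kappa-h,\ 0).\tag{21}$$

In particular $\psi$ is integrable and has bounded support.

Iterating (21) from zero gives an increasing sequence, bounded by $\psi$, of even functions that are nonincreasing in $|y|$. The difference $\delta$ between $\psi$ and the limit of this sequence has bounded support and satisfies $0\le\delta\le P*\delta$. Integration over the support shows that $\delta=0$. Hence $\psi$ is even and nonincreasing in $|y|$, so $\chi'<0$ for $y>0$. The set where $\chi>h$ is therefore an interval $I=(-B,B)$, possibly empty.

Keeping the dominant term of (7) and taking logarithmic derivatives now gives

$$g=P*g-h\quad(|y|<B),\qquad g=\mathbb E\log(\omega-V)+i\pi n\,{\rm sgn}\,y\quad(|y|>B).\tag{22}$$

The imaginary constants are fixed by reality at $y=0$ and by the behavior at infinity.

By (21), ${\rm Re}\,g$ is bounded below near $\pm B$, so the limiting measures have no atom on the line. It follows that ${\rm Im}\,g$ is continuous, and $g$ has no jump at $\pm B$. If $I$ were empty, continuity at $y=0$ would give $n={\rm Prob}(V>c)$, which was excluded. Thus $B>0$. Inserting $\varphi=g$ into (10) and using (14) yields precisely the first equation of (19).

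Moreover, a zero of $A$ on the line must satisfy $\chi_L=-\log r+L^{-1}\log(1-\tau)$. Since $\chi'(B)<0$, for large $L$ there is at most one conjugate pair of such zeros, and they are simple. As $p$ and $q$ are real, *the line cannot carry zeros of both*.

This observation removes the provisional assumption. Let $\Delta$ be the smallest real part of a zero of $p$ minus the largest real part of a zero of $q$. We follow $\Delta$ along a path of weights. First all $v_x$ equal 1 and $r$ increases from 0 to its given value. Then the column weights $1-s+sv_x$ move from $s=0$ to $s=1$. No new excluded values of $n$ arise on this path.

On the first part of the path, (7) shows that the largest distance $d$ of a zero from 1 obeys $(1-\tau)^{1/L}d\le r(2d+1)$. As $r\to0$ at fixed $L$, the zeros are therefore $1+re^{ik}+o(r)$, where $k$ runs through the solutions of $e^{ikL}=(-1)^{K-1}$.

By (1), the sum of $(t-1)/r$ over the zeros $t$ of $p$ tends to the largest eigenvalue of the matrix that moves one chain to a vacant right neighbor. This is a free-fermion matrix, whose eigenvalues are the sums of $K$ distinct $e^{ik}$. So $p$ has the $K$ rightmost zeros, and $\Delta>0$ at the start.

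Suppose $\Delta$ vanished somewhere on the path for infinitely many $L$. We would obtain separating lines carrying zeros of both $p$ and $q$, which has been excluded unless $r\to0$ along the sequence. In that case all zeros lie in $|z-1|\le3r$. In this disc $L^{-1}\log|\hat A|$ is even in $y$ and has bounded first and second derivatives, whereas $\partial_y\log|z-1|\ge y/(9r^2)$ for $y>0$. So $\chi_L$ again decreases strictly with $|y|$. Also $\hat A/W$ has no critical point in the disc, so the zeros are simple, and the same contradiction results.

Therefore $\Delta>0$ for large $L$, and (22) holds without any assumption. The limit $(c,B)$ is unique, because $n(c)$ is strictly decreasing where $B>0$ and constant on the remaining intervals.

We can now calculate $f$. Exclude the finitely many $n$ for which $c$ is a value of $V$ or a nonpositive integer. Differentiation of (22) gives $ig'=\mathbb E(\omega-V)^{-1}+1_Ik^d$, where

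$$k=\mathbb E\Big[\frac1{\omega-V+{\rm sgn}(c-V)}-\frac1{\omega-V}\Big],\qquad \langle k\rangle=J.$$

By Cauchy's formula, $(2\pi)^{-1}\int ig'(y)\,dy/(x-\omega)$ equals $f_q'(x)$ for $x>c$ and $-f_p'(x)$ for $x<c$. Integrating in $x$ and fixing the constants at infinity, we find

$$\begin{aligned}f_p(x)&=\mathbb E\big[1_{V>c}\log(V-x)\big]+S(x)\qquad(x<c),\\ f_q(x)&=\mathbb E\big[1_{V<c}\log(x-V)\big]-S(x)\qquad(x>c),\\ S(x)&=-\frac1{2\pi}\int_Ik^d\,\log[\pm(\omega-x)]\,dy.\end{aligned}\tag{23}$$

The sign in the last logarithm is that of $c-x$.

Put $X=J\langle\log[\pm(\omega-x)]\rangle$. Moving the right and left endpoints of $I$ outward changes $S$ at the rates $-X/2\pi$ and $-X^*/2\pi$. A translation of $I$ acts as $-i\partial_c$. Together these give $dS=\pi^{-1}{\rm Im}(X\,d\zeta)$. For $c>0$ we have $f=f_p(0)$, so (19) and (20) give

$$df=\pi^{-1}{\rm Im}\,[\Phi(c)J\,d\zeta]=u\,dn-j\,dh.\tag{24}$$

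For $c<0$ the point $z=0$ lies on the other side of the line, and we reach it through (7). The ratio $p(x-1)/W(x)$ increases on $x\le0$, because every entry of $Q(x-1)/W(x)$ does. Also $|q(x+1)|$ increases for $x\ge c_L$. The term $\tau\hat A$, which dominates at $c_L$, therefore dominates on all of $[c_L,0]$.

Writing $\ell(x)=\lim L^{-1}\log p(x)$, we obtain $\ell(x-1)-\ell(x)=h+S(x+1)-S(x)$ for integers $x$ with $c<x\le0$. By (14) and (20),

$$d[\ell(x-1)-\ell(x)]=dh+\pi^{-1}{\rm Im}\,[\Psi(x-c)^*J\,d\zeta]=\pi^{-1}{\rm Im}\,[\Psi(c-x)J\,d\zeta].$$

This is the recursion that defines $\Phi$. Hence (24) holds for $c<0$ as well.

Since $f$ is concave in $n$ and convex in $h$, Eq. (24) shows that *the vector $(1-n,-j)$ given by (19) is a subgradient of $F$ at $(\log\mu,h)$*. By continuity this holds at the excluded values too, and at the ends of the intervals where $B>0$. On an interval between two of these the vector is constant, and convexity extends the statement to it. The statement extends to the outer intervals, where $n=0$ or $1$, because $F-u$ is nonincreasing and $F$ is nondecreasing in $u$.

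A general distribution is now treated by rounding $\log v_x$ to finitely many values. An error of at most $\epsilon$ in all but $o(L)$ columns changes $L^{-1}\log\Lambda_K$ by at most $\epsilon+o(1)$. So $F$ exists and is the limit of the rounded free energies. The quantities in (19) converge as well, and the subgradient inequality passes to the limit, for every $c>c_*$.

It remains to show that $\mu$ determines $c$. For $B>0$ put $\Gamma=\Phi'(c)/J$. By (20),

$$\Big(\frac{\partial u}{\partial n}\Big)_h=-\frac{\pi}{\xi^2}\,{\rm Im}\,\Gamma,\qquad \Big(\frac{\partial j}{\partial h}\Big)_n=-\frac{\xi^2}{\pi}\,{\rm Im}\,\Gamma.$$

Convexity of $F$ gives ${\rm Im}\,\Gamma\ge0$ throughout the half-plane $B>0$.

Suppose $\Gamma$ took a real value $\lambda$ at $\zeta_0$. Then $\Phi'-\lambda J$ would be a solution of (12) vanishing at $\zeta_0$. It is not identically zero, since $\Phi'\sim\xi/c$ and $J=O(c^{-2})$ for large $c$. By (12) its lowest Taylor term is holomorphic, of the form $C(\zeta-\zeta_0)^m$ with $m\geq1$. Then ${\rm Im}\,\Gamma$ would take both signs near $\zeta_0$, which is impossible. Hence ${\rm Im}\,\Gamma>0$.

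It follows that $\mu$ increases continuously and strictly with $c$, from $\mu_*=e^{\phi(c_*)}$ to infinity, where $\mu_*=0$ if $c_*$ is an integer. This map fixes every positive $c$ with $H(c)\le h$. If $\mu_*>0$, the subgradient tends there to $(0,-N)$, which by monotonicity of $F$ remains a subgradient for all smaller $\mu$.

We have thus found a continuous subgradient everywhere. So $F$ is continuously differentiable, and (19) gives the true density and flux. For $B>0$ the inverse function theorem shows that $F$ is analytic, with

$$F_{uu}F_{hh}-F_{uh}^2=\frac{(\partial j/\partial h)_n}{(\partial u/\partial n)_h}=\frac{\xi^4}{\pi^2}.\tag{25}$$

Finally, $\Lambda_K$ lies between the maxima over $X$ of $\prod_{x\in X}v_x$ and $\prod_{x\in X}[v_x+r/(1-r)]$. This fixes the limit $h\to\infty$, and

$$F(\mu,h)=\mathbb E\log\max(\mu,V)+\int_h^\infty j(\mu,h')\,dh'.\tag{26}$$

The complete phase diagram, for any distribution of $V$, is therefore the following.

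(i) *Pinned phase,* $H(\mu)\le h$. Here $j=0$, $n={\rm Prob}(V>\mu)$ and $F=\mathbb E\log\max(\mu,V)$. This phase includes the empty lattice and the full lattice of straight chains.

(ii) *Dense phases with flux* $N=1,2,\dots$ These occur for $H(-N)<h<H(1-N)$ and $\mu\le\theta(1-\theta)/(N+1-\theta)$, where $\theta\in(0,1)$ solves $H(\theta-N)=h$. Here $n=1$ and $j=N$. Letting $\mu\to0$ in (26) gives $F=\mathbb E\log(V+N)-Nh$.

(iii) *Liquid,* everywhere else. Here $n$ and $j$ are given by (19) with $B>0$, and $F$ is analytic.

Every boundary point of the liquid is a continuous phase transition. Indeed, the determinant (25) exceeds $1/\pi^2$ in the liquid, whereas $F$ is independent of $h$ in (i) and of $\mu$ in (ii). So $F$ cannot have continuous second derivatives at such a point.

The type of singularity depends on where the transition lies. Let it occur at $c_0$, with values $\mu_0>0$ and $n_0$. Suppose first that $c_0$ is outside the support of $V$ and $H'(c_0)\ne0$. By (16),

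$$h=H(c)-\tfrac12B^2H''+O(B^3),\qquad u=\phi(c)-\tfrac12B^2\phi''+O(B^3),\qquad \pi(n-n_0)=-BH'+O(B^2).$$

Eliminating $c$ and $B$ at fixed $h$, we obtain on the liquid side the Pokrovsky–Talapov law$^2$

$$|n-n_0|\sim\frac1\pi\Big[\frac{2H'^3}{\sigma}\log\frac{\mu}{\mu_0}\Big]^{1/2},\qquad \sigma=\phi'H''-\phi''H',\tag{27}$$

with all derivatives taken at $c_0$.

The coefficient $\sigma$ is always positive. For $c_0>0$ we have $c_0^2\sigma=c_0H''+H'$. Values $V>c_0$ contribute positively to both terms, and values $V<c_0$ contribute at least $(1+c_0-V)^{-2}$ to the sum. For $c_0=\theta-N$, put $a=1/(1-\theta)$ and $b=1/(N+1-\theta)$. Positivity then follows from $H'>0$, $0<H''/H'<a+b$, $\phi'>b-a$ and $-\phi''>a^2-b^2$.

Suppose instead that $V$ has a continuous positive probability density $\varrho$ near $\mu_0=c_0$. Since $\int\frac12\log(1+y^2/x^2)\,dx=\pi|y|$, Eq. (15) gives $h=H(c)-\pi\varrho(c)B+o(B)$. By (16), $\mu=c+O(B^2)$ and $j\sim B/(\pi c)$. Local boundedness of $\varrho$ gives $H(\mu)-H(c)=O(B^2|\log B|)$. The flux therefore sets in linearly:

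$$j\sim\frac{H(\mu)-h}{\pi^2\mu_0\,\varrho(\mu_0)}.\tag{28}$$

Criterion (i) produces any number of transitions. If $V$ takes $m$ values, $H$ diverges at each of them and is strictly convex in between. For large $h$ there are then $m$ liquid ranges of $\mu$ and exactly $2m$ transitions of type (27). The case $m=1$ has the dense–liquid–empty sequence of ref. 4.

Now let $V$ take the values of a dense sequence in $[1,2]$, with probabilities $2^{-k}$, $k=1,2,\dots$, and let $h\ge4$. There is no phase (ii), since $H(0)\le\log2$. The function $H$ is infinite at every value of $V$, so the liquid is open and dense in $1\le\mu\le2$. On the other hand,

$$\int_1^2H(\mu)\,d\mu\le2\int_0^{1/2}\log(1+1/x)\,dx=\log(27/4)<2,$$

so the liquid covers less than half of this interval. The remaining values of $\mu$, a nowhere dense set of measure greater than $1/2$, are all transition points.

The crossings affect both the phase boundaries and the liquid. If the permanent in (1) is replaced by a determinant, as in a quadratic Grassmann theory, the one-particle eigenvalues $\lambda$ solve $\prod_x(\lambda-v_x)=\tau\prod_x(\lambda-v_x+1)$. The role of $H$ is then taken by $\mathbb E\log|1+1/(\mu-V)|$, which gives a smaller contribution for every occupied column. In the liquid of any periodic planar bipartite dimer model, the Hessian determinant of the free energy in the two fields is exactly $1/\pi^2$ (ref. 5). By (25) ours is larger by the factor $\xi^4$, at every liquid point and for every disorder distribution.

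In conclusion, hard-core directed polymers remain exactly soluble when they cross with positive weight and move in an arbitrary columnar potential. The two transitions of ref. 4 are replaced by the boundary of the set $H(\mu)>h$, which can be uncountable, together with the boundaries of infinitely many dense phases. The solution relies on the one-sided geometric form of the step weights. It determines the thermodynamics completely, but we have not derived the decay of correlation functions.

**References**

1. J.F. Nagle, J. Chem. Phys. **63**, 1255 (1975)

2. V.L. Pokrovsky and A.L. Talapov, Phys. Rev. Lett. **42**, 65 (1979); M.E. Fisher, J. Stat. Phys. **34**, 667 (1984)

3. D.R. Nelson and V.M. Vinokur, Phys. Rev. **B48**, 13060 (1993); N. Hatano and D.R. Nelson, Phys. Rev. Lett. **77**, 570 (1996)

4. G. Forgacs and K. Ziegler, *An Exactly Soluble Model of Directed Polymers with Multiple Phase Transitions*, Europhys. Lett. (1995)

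5. R. Kenyon, A. Okounkov and S. Sheffield, Ann. Math. **163**, 1019 (2006)

6. Q. Moulard and F. Toninelli, *Dimers with layered disorder*, preprint (2025)

7. I.Ya. Goldsheid and B.A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998); E. Brézin and A. Zee, Nucl. Phys. **B509**, 599 (1998); J. Feinberg and A. Zee, Phys. Rev. **E59**, 6433 (1999)

8. J. Wildeboer, Z. Nussinov and A. Seidel, arXiv:2003.12084

9. A. Giuliani, B. Renzi and F. Toninelli, arXiv:2207.10428; A. Giuliani, V. Mastropietro, B. Renzi and F. Toninelli, arXiv:2611.05516

10. B. Sutherland, C.N. Yang and C.P. Yang, Phys. Rev. Lett. **19**, 588 (1967); J.D. Noh and D. Kim, Phys. Rev. **E53**, 3225 (1996); E. Granet, J.L. Jacobsen and H. Saleur, arXiv:1901.05878 and arXiv:2005.06030

11. A. Bufetov and E. Obukhov, arXiv:2612.02173

12. V.V. Bazhanov, T. Łukowski, C. Meneghelli and M. Staudacher, arXiv:1005.3261; see also V.V. Bazhanov, S.L. Lukyanov and A.B. Zamolodchikov, Commun. Math. Phys. **190**, 247 (1997), and C. Korff, arXiv:math-ph/0511022

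13. E.R. Love, Quart. J. Mech. Appl. Math. **2**, 428 (1949); E.H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963)

14. C.N. Yang, Phys. Rev. Lett. **19**, 1312 (1967)
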